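\documentclass[envcountsame]{llncs}
\usepackage{amsmath}
\usepackage{amssymb}

\title{A Complexity Dichotomy for 5-Coloring $H$-Free Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
Let $P_t$ be the path on $t$ vertices, and call a graph $H$-free if none of its
induced subgraphs is isomorphic to $H$. Huang proved that 5-COLORING is NP-complete
for $P_6$-free graphs and that 4-COLORING is NP-complete for $P_7$-free graphs.
We extend the first result to a classification over all graphs $H$:
5-COLORING is polynomial time solvable for $H$-free graphs if $H$ is an induced
subgraph of $sP_3$, $P_5+sP_1$ or $P_4+sP_2$ for some $s$, and is NP-complete otherwise.
The new ingredients are an NP-completeness proof for $(P_4+P_3)$-free graphs and an
algorithm for $(P_4+sP_2)$-free graphs. Together with earlier work, this determines the
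complexity of $k$-COLORING $H$-free graphs for every $k\ge 5$ and every $H$.
For four colors, we show that $P_7$ is a smallest linear forest whose exclusion leaves
the problem hard, and that the problem is also NP-complete for $(P_4+P_5)$-free graphs.
\end{abstract}

\section{Introduction}

For a fixed $k\ge 3$ and a fixed graph $H$, how hard is it to decide whether a graph
with no induced copy of $H$ is $k$-colorable? For $k\ge 4$ the answer is known whenever
$H$ is a path, and the hardness side of that classification is due to Huang \cite{Huang}.
This paper deals with arbitrary $H$. We first fix notation and review what is known.

A graph is {\em $H$-free} if it has no induced subgraph isomorphic to $H$.
We write $P_t$ for the $t$-vertex path, $G+H$ for the disjoint union of $G$ and $H$,
and $sH$ for the disjoint union of $s$ copies of $H$. A {\em linear forest} is a graph
whose components are paths. The subgraph of $G$ induced by $S$ is $G[S]$, and $N_S(v)$
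is the set of neighbors of $v$ in $S$. Two vertex sets are {\em complete} if they are
disjoint and all edges between them are present, and {\em anti-complete} if they are
disjoint and no such edge is present. A set $T$ {\em dominates} a set $U$ if every
vertex of $U$ has a neighbor in $T$.

The problem $k$-COLORING asks whether the vertices of a graph can be colored from
$\{1,\ldots,k\}$ so that adjacent vertices get different colors. In LIST $k$-COLORING
each vertex $v$ comes with a list $L(v)\subseteq\{1,\ldots,k\}$, and we ask for an
{\em $L$-coloring}, that is, such a coloring in which every vertex gets a color from its list.
Given lists, $V_c$ denotes the set of vertices whose list contains $c$.

Classical results reduce the question to linear forests.

\begin{theorem}[\cite{Holyer,KL,LG}]\label{forest}
If $k\ge 3$ and $H$ is not a linear forest, then $k$-COLORING is NP-complete for
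$H$-free graphs.
\end{theorem}

The next theorem collects the relevant algorithms. Its first part is due to Ho\`ang et al.\
\cite{Hoang} and Couturier et al.\ \cite{CGKP} for $P_5+sP_1$, and to Chudnovsky, Hajebi and
Spirkl \cite{CHS} for $sP_3$ (the case $k=5$ is in \cite{HLS}). Its second part is due to
Chudnovsky, Spirkl and Zhong \cite{CSZ}.

\begin{theorem}[\cite{CHS,CSZ,CGKP,Hoang}]\label{knownP}
For all fixed $k$ and $s$, LIST $k$-COLORING is polynomial time solvable for
$(P_5+sP_1)$-free graphs and for $sP_3$-free graphs. Moreover, 4-COLORING is polynomial time
solvable for $P_6$-free graphs.
\end{theorem}

On the hardness side, Huang's two theorems were followed by several results for
disconnected $H$.

\begin{theorem}[\cite{Huang}]\label{huang}
4-COLORING is NP-complete for $P_7$-free graphs. For every $k\ge 5$, $k$-COLORING is
NP-complete for $P_6$-free graphs.
\end{theorem}

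\begin{theorem}[\cite{CHSZ,HLS,Rz}]\label{knownNP}
5-COLORING is NP-complete for $(P_5+P_2)$-free graphs {\upshape\cite{CHSZ}} and for
$2P_4$-free graphs {\upshape\cite{HLS}}. For every $k\ge 6$, $k$-COLORING is NP-complete for
$(P_4+P_2)$-free graphs {\upshape\cite{Rz}}.
\end{theorem}

The last of these, proved recently by Rz\k{a}\.zewski, finishes the classification for
$k\ge 6$: the problem is polynomial if $H$ is an induced subgraph of $sP_3$ or $P_5+sP_1$
for some $s$, and NP-complete otherwise. The same dichotomy holds for LIST 5-COLORING
\cite{HLS}, which is NP-complete for $(P_4+P_2)$-free graphs \cite{CGKP}.
For 5-COLORING an infinite family of cases has remained. As Hajebi, Li and Spirkl \cite{HLS}
point out, these are the graphs $P_4+H'$ where $H'$ is an induced subgraph of some $sP_3$
and has an edge. The smallest one, $P_4+P_2$, is stated as open in \cite{Rz}.

We settle all of these cases. The answer differs both from that for six colors and from
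that for lists.

\begin{theorem}\label{dichotomy}
Let $H$ be a graph. If $H$ is an induced subgraph of $sP_3$, $P_5+sP_1$ or $P_4+sP_2$ for
some $s\ge 1$, then 5-COLORING is polynomial time solvable for $H$-free graphs. Otherwise
it is NP-complete for $H$-free graphs.
\end{theorem}

We also add to the first half of Theorem \ref{huang} in two ways. We prove that 4-COLORING is
NP-complete for $(P_4+P_5)$-free graphs. To our knowledge this is the first hardness result
for 4-COLORING in which the excluded linear forest does not contain $P_7$. We also show that
4-COLORING is polynomial whenever the excluded linear forest has at most six vertices, which
extends the five-vertex classification of Golovach, Paulusma and Song \cite{GPSsmall}.

Section 2 contains the two reductions. Section 3 contains the algorithm for
$(P_4+sP_2)$-free graphs and the proof of Theorem \ref{dichotomy}. Section 4 lists some
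cases that remain open for four colors.

\section{The NP-completeness Results}

This section is devoted to the following two theorems.

\begin{theorem}\label{hard5}
5-COLORING is NP-complete for $(P_4+P_3)$-free graphs.
\end{theorem}

\begin{theorem}\label{hard4}
4-COLORING is NP-complete for $(P_4+P_5)$-free graphs.
\end{theorem}

Both proofs follow one scheme. We encode 3-SAT as a list coloring instance, enforce the
lists with a clique, and add edges that have no effect on colorability but destroy the
unwanted induced subgraphs. The clique is a standard device, and our clause gadgets adapt
those of the list coloring reductions in \cite{CGKP,GPSgaps}. Rz\k{a}\.zewski's reduction for six
colors \cite{Rz} likewise uses a clique and connecting vertices with two available colors.

Let $F$ be a graph with lists $L(v)\subseteq\{1,\ldots,k\}$. A {\em completion} of $(F,L)$
is a graph $G$ obtained from $F$ as follows.

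$\bullet$ Add a clique $R=\{r_1,\ldots,r_k\}$, and join $r_c$ to $v\in V(F)$ exactly when
$c\notin L(v)$.

$\bullet$ Add any set of edges $uv$ with $u,v\in V(F)$ and $L(u)\cap L(v)=\emptyset$.

\noindent For $Q\subseteq V(G)$, let $M(Q)$ be the set of vertices outside $Q$ with no
neighbor in $Q$.

\begin{lemma}\label{completion}
A completion $G$ of $(F,L)$ is $k$-colorable if and only if $F$ has an $L$-coloring.
Moreover, if $r_c\in Q$ then $M(Q)\subseteq V_c$, and if $r_c\in M(Q)$ then $Q\subseteq V_c$.
\end{lemma}
\begin{proof}
In a $k$-coloring of $G$ we may rename the colors so that each $r_c$ has color $c$.
The restriction to $F$ is then an $L$-coloring. Conversely, an $L$-coloring of $F$ extends by
giving $r_c$ color $c$, since the ends of every added edge of the second kind have disjoint lists.
The last sentence holds because $V_c$ is the set of non-neighbors of $r_c$. \qed
\end{proof}

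Let $I$ be a 3-SAT instance with three literals in each clause. We write lists as strings,
so that $14$ means $\{1,4\}$.

\medskip
\noindent {\bf Five colors.} Construct $(F_5,L)$ from $I$ as follows.

$\bullet$ For each variable $x$, create two {\em literal vertices} $x$ and $\bar x$ with list $45$.

$\bullet$ Connect $x$ to $\bar x$ by two paths with new inner vertices. The inner vertices of the
first path have lists $14,12,24$, and those of the second have lists $35,13,12,23,35$,
in this order.

$\bullet$ For each clause $y_1\vee y_2\vee y_3$, create a vertex with list $123$ and three new
neighbors of it, with lists $14$, $24$ and $35$. Join these three to the literal vertices
$y_1$, $y_2$ and $\bar y_3$, respectively.

\noindent Partition the vertices into five classes according to their lists:
\[
X:\ 45,\qquad A:\ 12,\qquad B:\ 13,\,23,\,123,\qquad C:\ 14,\,24,\qquad D:\ 35.
\]
Let $G_5$ be the completion in which $X$ is made complete to $A\cup B$ and $D$ is made
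complete to $A\cup C$.

\begin{lemma}\label{iff5}
$I$ is satisfiable if and only if $G_5$ is 5-colorable.
\end{lemma}
\begin{proof}
Fix a coloring of $X$ from its lists. The paths and clause gadgets can be colored
independently of one another, so we examine them one at a time.

If $x$ and $\bar x$ both have color 4, the first path forces colors 1 and 2 next to its middle
vertex, which cannot be colored. If $x$ has color 5 we can use $4,1,2$, and if $\bar x$ has color 5
we can use $1,2,4$. If both have color 5, the second path forces $3,1$ from one end and
$3,2$ from the other, and again the middle vertex cannot be colored. If $x$ has color 4 we can
use $5,3,1,2,3$, and if $\bar x$ has color 4 we can use $3,1,2,3,5$. Thus both paths can be colored
exactly when $x$ and $\bar x$ have different colors. Read color 5 as TRUE.

In a clause gadget, the three neighbors of the center can always take colors $1,2,3$. They are
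forced to do so exactly when $y_1$ and $y_2$ have color 4 and $\bar y_3$ has color 5, that is, when the
clause is false. In that case the center cannot be colored. Otherwise one neighbor can take
color 4 or 5, which frees a color for the center. Lemma \ref{completion} finishes the proof. \qed
\end{proof}

\begin{lemma}\label{free5}
$G_5$ is $(P_4+P_3)$-free.
\end{lemma}
\begin{proof}
Each of the five classes is independent. The construction also gives the following.

(P1) $X\cup B$ and $C\cup D$ induce complete bipartite graphs.

(P2) $X\cup C$ and $X\cup D$ induce disjoint unions of stars, and $B\cup D$ induces a matching.

(P3) Each component of $G_5[A\cup B\cup C]$ is a $P_3$, with lists $(14,12,24)$, $(13,12,23)$ or
$(14,123,24)$.

\noindent All these graphs are $P_4$-free. So is each $G_5[V_c]$, because
$V_1,V_2\subseteq A\cup B\cup C$, $V_3=B\cup D$, $V_4=X\cup C$ and $V_5=X\cup D$.

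Let $Q$ induce a $P_3$. We show that $G_5[M(Q)]$ is $P_4$-free. If $Q$ meets $R$, this follows
from Lemma \ref{completion}. Assume that it does not. By the same lemma, $r_c\in M(Q)$ only if $c$
lies in every list on $Q$.

{\bf Case 1.} $Q$ meets both $X$ and $A\cup B$. Then $M(Q)\subseteq C\cup D$, and (P1) applies.

{\bf Case 2.} $Q$ meets both $D$ and $A\cup C$. Then $M(Q)\subseteq X\cup B$, and (P1) applies.

{\bf Case 3.} Neither of the above holds. Then $Q$ lies in $X\cup C$, $X\cup D$, $A\cup B\cup C$ or
$B\cup D$, and the last is impossible by (P2). If $Q\subseteq X\cup C$, then $Q$ meets both classes,
so $M(Q)\subseteq X\cup C\cup\{r_4\}$. In this set $r_4$ is isolated, and (P2) applies.
In the same way, $Q\subseteq X\cup D$ gives $M(Q)\subseteq X\cup D\cup\{r_5\}$, with $r_5$ isolated.
Finally, if $Q\subseteq A\cup B\cup C$, then $Q$ is one of the paths in (P3). Each of them meets both
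$A\cup B$ and $A\cup C$, and has no color common to its three lists. Hence
$M(Q)\subseteq A\cup B\cup C$, and (P3) applies. \qed
\end{proof}

\noindent {\bf Four colors.} Construct $(F_4,L)$ from $I$ as follows.

$\bullet$ For each variable $x$, create literal vertices $x$ and $\bar x$ with list $34$.

$\bullet$ Connect $x$ to $\bar x$ by two paths whose new inner vertices have lists $13,12,12,13$ and
$24,12,12,24$, respectively.

$\bullet$ For each clause $y_1\vee y_2\vee y_3$, create a path with lists $13,12,123,12,24$. Join its
first vertex to $y_1$, its middle vertex to $y_2$, and its last vertex to $\bar y_3$.

\noindent The classes are now
\[
X:\ 34,\qquad A:\ 12,\qquad B:\ 123,\qquad C:\ 13,\qquad D:\ 24.
\]
Let $G_4$ be the completion in which $X$ is made complete to $A$ and $C$ is made complete to $D$.

\begin{lemma}\label{iff4}
$I$ is satisfiable if and only if $G_4$ is 4-colorable.
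\end{lemma}
\begin{proof}
Fix a coloring of $X$ from its lists. If $x$ and $\bar x$ both have color 3, the first path is forced
to $1,2,2,1$, which is not proper. Otherwise we can use $3,1,2,1$ or its reverse. If both have color 4,
the second path is forced to $2,1,1,2$. Otherwise we can use $4,2,1,2$ or its reverse. So both paths
can be colored exactly when $x$ and $\bar x$ have different colors. Read color 4 as TRUE.

If a clause is false, its path is forced to begin with $1,2$ and to end with $1,2$. The middle vertex
is also adjacent to $y_2$, which has color 3, so it cannot be colored. If $y_1$, $y_2$ or $y_3$ is true,
we color the path $3,1,2,1,2$, or $1,2,3,1,2$, or $1,2,1,2,4$, respectively.
Now apply Lemma \ref{completion}. \qed
\end{proof}

\begin{lemma}\label{free4}
$G_4$ is $(P_4+P_5)$-free.
\end{lemma}
\begin{proof}
We use the following properties of the construction.

(Q1) $X\cup B\cup C$, $X\cup B\cup D$ and $A\cup B$ induce disjoint unions of stars.

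(Q2) $B\cup C\cup D$ induces a complete bipartite graph on $C\cup D$ together with isolated vertices.

(Q3) The components of $G_4[A\cup B\cup C]$ and of $G_4[A\cup B\cup D]$ have at most four vertices.

\noindent Each $V_c$ lies in one of these sets, so $G_4[V_c]$ is $P_5$-free. Let $Q$ induce a $P_4$.
We show that $G_4[M(Q)]$ is $P_5$-free. By Lemma \ref{completion} we may assume that $Q$ misses $R$.

{\bf Case 1.} $Q$ meets both $X$ and $A$. Then $M(Q)\subseteq B\cup C\cup D$, and (Q2) applies.

{\bf Case 2.} $Q$ meets both $C$ and $D$. By (Q2), $Q$ also meets $X$ or $A$. So $M(Q)$ lies in
$X\cup B$ or in $A\cup B$, and (Q1) applies.

{\bf Case 3.} Neither of the above holds. Then $Q$ misses one of $X,A$ and one of $C,D$. By (Q1), $Q$
lies in $A\cup B\cup C$ or in $A\cup B\cup D$. In the first case $Q$ meets $C$ by (Q1) and meets $A$
by (Q2). Hence $M(Q)\subseteq A\cup B\cup C\cup\{r_1\}$, where $r_1$ is isolated, and (Q3) applies.
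The second case is the same, with $D$ and $r_2$ in place of $C$ and $r_1$. \qed
\end{proof}

\noindent {\em Proof of Theorems \ref{hard5} and \ref{hard4}.}
Both problems are in NP, and $G_5$ and $G_4$ can be built in polynomial time. The theorems follow from
Lemmas \ref{iff5}--\ref{free4} and the NP-completeness of 3-SAT. \qed

\section{The Polynomial Result}

We now show that Theorem \ref{hard5} fails if $P_3$ is replaced by any number of disjoint edges.

\begin{theorem}\label{poly}
For every fixed $s\ge 1$, 5-COLORING is polynomial time solvable for $(P_4+sP_2)$-free graphs.
\end{theorem}

We need two standard facts. First, 2-SAT is polynomial time solvable \cite{APT}. The second concerns
$P_4$-free graphs.

\begin{lemma}[\cite{Seinsche}]\label{cograph}
The vertex set of a connected $P_4$-free graph with at least two vertices can be partitioned into two
non-empty sets that are complete to each other. The chromatic number of a $P_4$-free graph equals
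its clique number.
\end{lemma}

Such a partition is easily found from the components of the complement.

Throughout the section, $G=(V,E)$ is a $(P_4+sP_2)$-free graph on $n$ vertices. We assume that $G$ is
$K_6$-free, since this can be tested and otherwise the answer is no. Put
\[
m=s+4\qquad\text{and}\qquad N=2m(s+1).
\]
For $W\subseteq V$, a {\em $W$-fork} is a triple $(p,q,q')$ such that $p\notin W$, $q,q'\in W$, and $q$
is adjacent to both $p$ and $q'$. The vertices $p$ and $q'$ may or may not be adjacent. Call $W$
{\em admissible} if $G[W]$ is $P_4$-free and every family of pairwise anti-complete $W$-forks has at
most $N$ members.

The algorithm guesses an admissible superset of each color class. This gives a list coloring instance,
which we simplify in two branching phases and then solve by 2-SAT.

Covering all independent sets by few simple induced subgraphs is an idea of Lozin and Mosca \cite{LM}.
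Galby et al.\ \cite{GLMN} obtain such a cover by quasi-polynomially many $P_4$-free subgraphs in
$sP_4$-free graphs. A $P_4$-free cover cannot suffice here unless P${}={}$NP, because it would apply equally to
LIST 5-COLORING. What we gain from the absence of lists is the bound on forks.
Lemma \ref{dominate} below is an analogue of a domination lemma for $sP_3$-free graphs in \cite{HLS}.
The proof of Lemma \ref{cover} uses the observation that a vertex sees very few or almost all members of
a large anti-complete family, which is also central to the algorithm for $(P_4+sP_1)$-free graphs in \cite{Rz}.

\begin{lemma}\label{dominate}
Suppose that $G$ is 5-colorable, and let $I$ be a maximal independent set of $G$. Then one of the
following holds.

{\upshape(a)} Some $T\subseteq I$ with $|T|\le 5(2s+m)$ dominates $V\setminus I$.

{\upshape(b)} There are $m$ pairwise non-adjacent vertices in $V\setminus I$ whose neighborhoods in $I$
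are pairwise disjoint.
\end{lemma}
\begin{proof}
Suppose that (b) fails. Since $V\setminus I$ is a union of five independent sets, it suffices to dominate
any independent set $U\subseteq V\setminus I$ by at most $2s+m$ vertices of $I$. By maximality $I$ dominates
$U$, so we may assume that $|I|>2s$. Choose $T\subseteq I$ of size $2s$ that dominates as many vertices of $U$
as possible, and let $U'$ be the set of vertices of $U$ with no neighbor in $T$.

We claim that the sets $N_I(u)$, $u\in U'$, are pairwise equal or disjoint. If not, there are $u,u'\in U'$
and $v,w\in I$ such that $v\,u\,w\,u'$ is an induced $P_4$. Note that $v,w\notin T$. Partition $T$ into
pairs $T_1,\ldots,T_s$. The set $(T\setminus T_i)\cup\{v,w\}$ has size $2s$ and dominates $u$, which $T$ does not.
By the choice of $T$, some $z_i\in U$ has a neighbor in $T$ but none in $(T\setminus T_i)\cup\{v,w\}$.
Let $t_i\in T_i$ be a neighbor of $z_i$. The edges $t_iz_i$, $1\le i\le s$, are pairwise anti-complete, and
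each is anti-complete to $\{v,u,w,u'\}$. This is an induced $P_4+sP_2$, and the claim follows.

As (b) fails, there are fewer than $m$ distinct sets $N_I(u)$ with $u\in U'$. They are all non-empty.
Adding one vertex from each to $T$ gives a set that dominates $U$. \qed
\end{proof}

\begin{lemma}\label{cover}
In polynomial time we can compute a family $\mathcal W$ of admissible sets such that, if $G$ is
5-colorable, every independent set of $G$ is contained in a member of $\mathcal W$.
\end{lemma}
\begin{proof}
The family has two kinds of members.

$\bullet$ For each $T\subseteq V$ with $|T|\le 5(2s+m)$, take the set of all vertices with no neighbor in $T$,
provided that this set is independent.

$\bullet$ For each sequence of $m$ pairwise anti-complete edges $t_1u_1,\ldots,t_mu_m$, take the set of all
vertices that have no neighbor in $\{t_1,\ldots,t_m\}$ and at most one neighbor in $\{u_1,\ldots,u_m\}$.

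\noindent There are $O(n^{15s+20})$ choices. Let $G$ be 5-colorable and let $I$ be a maximal independent set.
In case (a) of Lemma \ref{dominate}, $I$ itself is a member of the first kind. In case (b), let
$u_1,\ldots,u_m$ be the given vertices and choose $t_i\in N_I(u_i)$. The edges $t_iu_i$ are pairwise
anti-complete, and the member of the second kind that they define contains $I$.

An independent set is admissible, as it has no fork. So let $W$ be of the second kind, and put
$Z=\{t_1,u_1,\ldots,t_m,u_m\}$. No $u_i$ is in $W$, and each $t_i$ is an isolated vertex of $G[W]$.
An induced $P_4$ in $G[W]$ would therefore avoid $Z$ and have neighbors on at most four of the edges $t_iu_i$.
Together with $s$ of the other edges it would induce $P_4+sP_2$. Hence $G[W]$ is $P_4$-free.

\smallskip
\noindent {\bf Claim A.} {\em For every $W$-fork $(p,q,q')$, some $w\in Z$ is adjacent to $p$ and
anti-complete to $\{q,q'\}$.}

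\noindent {\em Proof of Claim A.} Since $qq'$ is an edge of $G[W]$, neither $q$ nor $q'$ is in $Z$.
If $p$ is adjacent to some $t_i$, take $w=t_i$. Otherwise $p\notin Z$, and $p$ has two neighbors among the $u_i$,
say $u_1$ and $u_2$. Then $t_1\,u_1\,p\,u_2$ is an induced $P_4$. It is anti-complete to every edge $t_ju_j$
with $pu_j\notin E$, so there are at most $s-1$ such edges. Thus $p$ is adjacent to at least five of the $u_i$.
At most two of these have a neighbor in $\{q,q'\}$, and any other one serves as $w$. \qed

\smallskip
Suppose that there are more than $N=|Z|(s+1)$ pairwise anti-complete $W$-forks. Then Claim A assigns the same
vertex $w$ to $s+2$ of them, say to $(p_i,q_i,q_i')$ for $1\le i\le s+2$. The path $q_1\,p_1\,w\,p_2$ and the
edges $q_iq_i'$ with $3\le i\le s+2$ induce $P_4+sP_2$, a contradiction. \qed
\end{proof}

We next set up the branching. Consider lists $L(v)\subseteq\{1,\ldots,5\}$ such that every $G[V_c]$ is $P_4$-free.
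Lists will only shrink, so this property persists. The symbols $L$ and $V_c$ refer to the current lists unless
we say otherwise. A {\em $c$-component} is the vertex set of a component of $G[V_c]$.

Let $K$ be a $c$-component with at least two vertices, and partition it into sides $K'$ and $K''$ as in
Lemma \ref{cograph}. To {\em split $K$ in color $c$} is to branch into two instances. In one we delete $c$ from all
lists on $K'$, and in the other from all lists on $K''$. No coloring uses $c$ on both sides, so $G$ has an
$L$-coloring if and only if one of the two new instances has a solution.

For $v\in K$, the clique number of the $c$-component containing $v$ is between 2 and 5 before the split. After the
split, either $v$ has lost the color $c$, or this clique number has decreased. It never increases.
So $v$ takes part in at most four splits in each color, and we obtain:
\begin{equation}\label{twenty}
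\text{along any branch, each vertex belongs to the split set at most 20 times.}
\end{equation}

The {\em label} of an edge $uv$ is $\lambda(uv)=L(u)\cap L(v)$. We call the lists {\em uniform} if any two edges
with a common end have equal or disjoint labels. Put $N'=21^{20}N$.

\begin{lemma}\label{phase1}
Suppose that every $V_c$ is admissible. By a sequence of splits whose length on each branch is bounded in terms of $s$,
we can reach in polynomial time instances in which the lists are uniform and, for each color $c$, there are at most $N'$
pairwise anti-complete $V_c$-forks.
\end{lemma}
\begin{proof}
Call an $a$-component $K$ {\em defective} if, for some color $b$, the graph $G[K\cap V_b]$ has an edge but
$K\not\subseteq V_b$. We work in rounds. In each round we determine the defective components of all colors and split each of
them in its own color. These splits do not interfere, since a split of $K$ in color $a$ changes only $V_a\cap K$.

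A branch stops when no component is defective. The lists are then uniform. Indeed, if
$a\in\lambda(qp)\cap\lambda(qq')$ and $b\in\lambda(qq')\setminus\lambda(qp)$, then the $a$-component containing $q$
is defective.

\smallskip
\noindent {\bf Claim B.} {\em Every branch has at most 20 rounds.}

\noindent {\em Proof of Claim B.} We show that an $a$-component $K$ that is split in round $h+1$ is contained in a set that is
split in round $h$. Let $K_0\supseteq K$ be the $a$-component at the start of round $h$. If $K_0$ is split in color $a$ in that
round, we are done. Otherwise $K_0=K$, and $K$ was not defective at the start of round $h$. Let $b$ be a color that makes $K$
defective in round $h+1$. The graph $G[K\cap V_b]$ already had an edge at the start of round $h$, so at that time
$K\subseteq V_b$. Being connected, $K$ lay in a single $b$-component. Some vertex of $K$ lost the color $b$ in round $h$, so this
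$b$-component was split.

By induction, a vertex of a set split in round $h$ belongs to a split set in each of the rounds $1,\ldots,h$.
Now (\ref{twenty}) gives $h\le 20$. \qed

\smallskip
\noindent {\bf Claim C.} {\em After $\sigma$ splits, for each color $b$ there are at most $N+\sigma$ pairwise anti-complete
$V_b$-forks.}

\noindent {\em Proof of Claim C.} Let $W$ be the initial set $V_b$, and take a family of pairwise anti-complete $V_b$-forks
$(p,q,q')$. Those with $p\notin W$ are $W$-forks, so there are at most $N$ of them. Charge each of the others to the split in
which $p$ lost the color $b$. Say that this split had sides $K'$ and $K''$, with $p\in K'$. At that time $p$ and $q$ were adjacent
vertices of $V_b$, so $q\in K'\cup K''$. Since $q$ kept the color $b$, we have $q\in K''$. As $K'$ is complete to $K''$, two forks
charged to the same split are not anti-complete. Hence each split is charged at most once. \qed

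\smallskip
If an $a$-component $K$ is defective because of $b$, then $K$ contains a $V_b$-fork. To see this, take a component of
$G[K\cap V_b]$ with an edge. As $K$ is connected, some vertex $q$ of this component has a neighbor $p\in K\setminus V_b$, and $q$
also has a neighbor $q'$ within the component.

Distinct $a$-components are anti-complete, and there are 20 ordered pairs $(a,b)$ of distinct colors. By Claim C, a round that starts
after $\sigma$ splits therefore makes at most $20(N+\sigma)$ splits. So each round multiplies $N+\sigma$ by at most 21.
By Claim B we have $N+\sigma\le N'$ at the end, and Claim C gives the bound on forks. \qed
\end{proof}

Uniform lists have a simple structure. Let $K$ be a $c$-component with at least two vertices. All edges of $G[K]$ have $c$ in
their labels. By uniformity and connectivity they all have the same label, which we denote by $S(K)$. We call $K$ a {\em cell}
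and $S(K)$ its {\em palette}. If $b\in S(K)$, then $K$ lies in a $b$-component. All edges of that component have label $S(K)$,
which contains $c$, so that component equals $K$. Thus $K$ is a $b$-component for every $b\in S(K)$. This has three consequences.

(U1) An edge with a non-empty label lies in exactly one cell, whose palette is that label.

(U2) Distinct cells with a common vertex have disjoint palettes.

(U3) An edge with exactly one end in a cell $K$ has a label disjoint from $S(K)$.

\noindent A {\em conflict} is a triple $(p,q,q')$ such that $qp$ and $qq'$ are edges with non-empty disjoint labels, and
$L(p)\cap L(q')\ne\emptyset$.

\begin{lemma}\label{phase2}
Suppose that the lists are uniform and that, for each color $c$, the graph $G[V_c]$ is $P_4$-free and there are at most $N'$ pairwise
anti-complete $V_c$-forks. By a sequence of splits whose length on each branch is bounded in terms of $s$, we can reach in polynomial
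time instances with uniform lists and no conflict.
\end{lemma}
\begin{proof}
To {\em split a cell} $K$, we fix one partition $(K',K'')$ and use it to split $K$ in every color of $S(K)$.

\smallskip
\noindent {\bf Claim D.} {\em Splitting a cell preserves uniformity, creates no new conflict, and leaves all other cells and their
palettes unchanged.}

\noindent {\em Proof of Claim D.} After the split there is a set $S'\subseteq S(K)$ such that edges inside $K'$ have label $S'$,
edges inside $K''$ have label $S(K)\setminus S'$, and edges between $K'$ and $K''$ have empty label. By (U3), no other edge changes its
label. By (U1), the other cells and their palettes are therefore unchanged.

Consider two edges that have a common end and whose new labels are non-empty. If both lie in $K$, then they lie in the same side, and
their new labels are equal. If exactly one lies in $K$, then their labels were disjoint by (U3), and still are. If neither lies in $K$,
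their labels have not changed. So the new lists are uniform, and if the new labels are disjoint then so were the old ones. Since lists only
shrink, every conflict after the split was a conflict before it. \qed

\smallskip
As long as there is a conflict, we choose one and split all cells that meet it. We call this a {\em step}. By (U2), a step involves at
most 15 cells. It remains to bound the number of steps on a branch.

When a conflict $(p,q,q')$ is chosen, give it a {\em type} $(a,b,c)$ with $a\in\lambda(qp)$, $b\in\lambda(qq')$ and $c\in L(p)\cap L(q')$.
There are at most 125 types. Let $T_1,\ldots,T_\ell$ be the chosen conflicts of one type $(a,b,c)$, in the order of choice.
By Claim D, each $T_i=(p,q,q')$ was a conflict at the start of this phase. At that time $b\in\lambda(qq')$, and hence $b\notin L(p)$.
So each $T_i$ is a $V_b$-fork for the lists at the start of the phase, and at most $N'$ of the $T_i$ are pairwise anti-complete.

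Suppose that $i<j$ and that $T_i$ and $T_j$ are not anti-complete. Since each triple induces a connected graph, there is an edge $xy$ with
$x\in T_i$ and $y\in T_j$. When $T_i$ is chosen, each of $L(x)$ and $L(y)$ contains one of the sets $\{a,c\}$, $\{a,b\}$, $\{b,c\}$;
for $y$ this holds because lists only shrink. Any two of these sets intersect, so $\lambda(xy)\ne\emptyset$. By (U1), $x$ and $y$ lie
in a common cell, and this cell is split in the step for $T_i$.

Applying (\ref{twenty}) to the three vertices of $T_j$, we see that for each $j$ there are at most 60 such indices $i<j$.
We can thus greedily partition $T_1,\ldots,T_\ell$ into 61 families, each consisting of pairwise anti-complete triples.
Hence $\ell\le 61N'$, and a branch has at most $125\cdot 61N'$ steps. \qed
\end{proof}

Apart from the values of the constants, nothing so far depends on the number of colors being five. The next lemma does.

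\begin{lemma}\label{twosat}
Suppose that the lists $L(v)\subseteq\{1,\ldots,5\}$ are uniform, that there is no conflict, and that every $G[V_c]$ is $P_4$-free.
Then we can decide in polynomial time whether $G$ has an $L$-coloring.
\end{lemma}
\begin{proof}
We apply the following rules for as long as possible.

$\bullet$ If some list is empty, answer no.

$\bullet$ If some color of $L(v)$ is in the list of no neighbor of $v$, delete $v$.

$\bullet$ If $L(v)=\{c\}$, delete $v$ and remove $c$ from the lists of its neighbors.

\noindent These rules do not change the answer, and deleting a vertex preserves the hypotheses. In the third rule, a neighbor $u$ that loses
$c$ has $\lambda(uv)=\{c\}$. By uniformity, every edge at $u$ whose label contains $c$ has label exactly $\{c\}$. So each label either stays
the same or becomes empty, and the hypotheses are again preserved.

We may now assume that every list has size at least two, and that $L(v)$ is the disjoint union of the palettes of the cells containing $v$.

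\smallskip
\noindent {\bf Claim E.} {\em Every vertex lies in at most two cells. If $K$ is a cell, then every clique of size $|S(K)|+1$ in $K$ has at most
two vertices that lie in two cells.}

\noindent {\em Proof of Claim E.} Suppose that $v$ lies in three cells, and choose a neighbor of $v$ in each. The three edges to these neighbors
have non-empty and pairwise disjoint labels. As there is no conflict, the three neighbors have pairwise disjoint lists. This needs six colors.

The second statement is trivial if $|S(K)|=1$. Let $|S(K)|\ge 2$, and suppose that $u,v,w\in K$ are pairwise adjacent and each lies in two cells.
Both $L(v)$ and $L(w)$ properly contain $S(K)$, and $L(v)\cap L(w)=S(K)$. Hence $|L(v)\cup L(w)|\ge 4$. Let $z$ be a neighbor of $u$ in the other
cell of $u$. The label $\lambda(uz)$ is non-empty and disjoint from $\lambda(uv)=\lambda(uw)=S(K)$. As there is no conflict, $L(z)$ is disjoint
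from $L(v)\cup L(w)$. Since $|L(z)|\ge 2$, this again needs six colors. \qed

\smallskip
We claim that $G$ has an $L$-coloring if and only if each vertex can be assigned to one of its cells so that no cell $K$ is assigned a clique of
size $|S(K)|+1$. Given an $L$-coloring, assign each vertex to its cell whose palette contains its color. Conversely, given such an assignment, use
Lemma \ref{cograph} to color the vertices assigned to each cell $K$ properly from $S(K)$. If adjacent vertices both received color $c$, they would
lie in the same $c$-component and would both be assigned to it, which is impossible.

Introduce a Boolean variable for each vertex that lies in two cells, recording which cell it is assigned to. For each cell $K$ and each clique of
size $|S(K)|+1$ in $K$, form the clause saying that some vertex of the clique is assigned to a cell other than $K$. There are $O(n^6)$ clauses, and
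by Claim E each has at most two literals. If some clause is empty, the answer is no. Otherwise we solve the resulting 2-SAT instance. \qed
\end{proof}

\noindent {\em Proof of Theorem \ref{poly}.}
Compute the family $\mathcal W$ of Lemma \ref{cover}. For each $(W_1,\ldots,W_5)\in\mathcal W^5$, define lists by $L(v)=\{c: v\in W_c\}$.
By Lemma \ref{cover}, $G$ is 5-colorable if and only if one of these polynomially many instances has a solution. In each instance every $V_c=W_c$
is admissible. Lemmas \ref{phase1} and \ref{phase2} replace it by a number of instances that is bounded in terms of $s$, and Lemma \ref{twosat}
solves each of those in polynomial time. \qed

\medskip
\noindent {\em Proof of Theorem \ref{dichotomy}.}
The polynomial cases follow from Theorems \ref{knownP} and \ref{poly}. Suppose that $H$ is not an induced subgraph of $sP_3$, $P_5+sP_1$ or
$P_4+sP_2$ for any $s$. By Theorem \ref{forest} we may assume that $H$ is a linear forest. Let $P_t$ be a largest component, so that $t\ge 4$.
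If $t\ge 6$, then $H$ contains an induced $P_6$, and Theorem \ref{huang} applies. If $t=5$, another component has an edge, so $H$ contains an induced
$P_5+P_2$, and Theorem \ref{knownNP} applies. If $t=4$, another component has at least three vertices, so $H$ contains an induced $P_4+P_3$, and
Theorem \ref{hard5} applies. \qed

\begin{corollary}\label{four}
For every fixed $s$, 4-COLORING is polynomial time solvable for $(P_4+sP_2)$-free graphs. If $H$ has at most six vertices, then 4-COLORING is
polynomial time solvable for $H$-free graphs when $H$ is a linear forest, and is NP-complete otherwise.
\end{corollary}
\begin{proof}
Adding a vertex adjacent to all others raises the chromatic number by one and creates no induced $P_4+sP_2$. So the first statement follows from
Theorem \ref{poly}. A linear forest with at most six vertices is an induced subgraph of $P_6$, $P_5+P_1$, $P_4+2P_2$ or $6P_3$. The second statement
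now follows from the first and from Theorems \ref{forest} and \ref{knownP}. \qed
\end{proof}

\section{Concluding Remarks}

With Theorem \ref{dichotomy}, the complexity of $k$-COLORING $H$-free graphs is determined for every $H$ and every $k\ge 5$. Assuming
P${}\ne{}$NP, the minimal linear forests for which 5-COLORING is hard are $P_6$, $P_5+P_2$ and $P_4+P_3$. Under the same assumption, the complexity of
5-COLORING differs from that of 6-COLORING, and from that of LIST 5-COLORING, exactly when $H$ contains an induced $P_4+P_2$ and is an induced
subgraph of some $P_4+sP_2$. In our proof the gap between five and six colors appears only in Claim E, where both excluded configurations need six colors.

For four colors the classification is still incomplete. Corollary \ref{four} shows that, unless P${}={}$NP, the graph $P_7$ in Theorem \ref{huang}
cannot be replaced by any linear forest with fewer vertices. Theorem \ref{hard4} shows that $P_7$ is nevertheless not the only source of hardness.
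Three linear forests on seven vertices are not covered by the results cited or proved here.

\begin{problem}
Determine the complexity of 4-COLORING for $H$-free graphs when $H$ is $P_4+P_3$, $P_5+P_2$ or $P_6+P_1$.
\end{problem}

It would also be interesting to know whether Theorem \ref{hard4} remains true with $2P_4$ in place of $P_4+P_5$.

\end{document}
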